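\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vis}{\operatorname{vis}}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}
\title[Sharp limits for walk on barely supercritical BRW]{Sharp scaling limits for random walk on barely supercritical branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

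\begin{abstract}
Percolate a Galton--Watson tree with parameter $p_n\searrow p_c$, condition the cluster of the root to be infinite, embed it in $\mathbb R^d$ by a branching random walk, and run a simple random walk on it. Van der Hofstad, Hulshof and Nagel proved a Brownian limit on the time scale $n(p_n-p_c)^{-3}$, for bounded offspring, steps with all exponential moments, and sequences $p_n$ that do not converge too fast. We assume only finite variances, and show that this limit holds for every sequence $p_n$ if and only if the tail of the steps is $O(x^{-4})$. The limit is also quenched. Finite-dimensional convergence needs no moment assumption on the offspring, and extends to stable steps. For finite variances we also identify the limit on all shorter diverging time scales. It is an embedded diffusion on a critical or supercritical continuum random tree.
\end{abstract}
\maketitle

\section{Introduction}
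Random walk on a percolation cluster behaves very differently above and at the critical point. On a supercritical cluster it converges to Brownian motion \cite{BB07}, whereas on a critical cluster in high dimensions it is subdiffusive \cite{KN09}. The high-dimensional theory has advanced recently: see \cite{BH26} for the scaling limit of critical clusters, \cite{CCF26} for the walk on them, and \cite{GHL26} for the diffusivity slightly above criticality.

Van der Hofstad, Hulshof and Nagel \cite{HHN20} studied the passage between the two regimes in a mean-field model, random walk on a branching random walk. They proved a Brownian limit when the tree becomes critical while time tends to infinity. They conjectured that their restriction on the rate of approach is unnecessary and that four moments of the steps suffice, and they asked what happens at shorter times. We know of no later improvement of their theorem. In this paper we prove it in its sharp form and answer the question about shorter times.

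\subsection{The model and the main result}\mbox{}
\smallskip

\textbf{The tree.} Let $\xi$ be an offspring variable with generating function $f$, mean $\mu\in(1,\infty]$ and second factorial moment $m_2$. Put $p_c=1/\mu$. After percolation with parameter $p\in(p_c,1)$, the cluster $\T$ of the root $\varrho$ is a Galton--Watson tree with generating function $g(s)=f(1-p+ps)$. We write $\bP$ for its law, $\bar\bP$ for its law given survival, and $\eps=p-p_c$. The graph distance is $\dd$, and $|x|=\dd(\varrho,x)$.
\smallskip

\textbf{The embedding and the walk.} The edges carry independent displacements with law $D$ on $\mathbb R^d$, and $\varphi(x)$ is the sum of the displacements between $\varrho$ and $x$. For $Z$ with law $D$, put $\bar D(x)=\PP(\|Z\|>x)$. Let $(X_i)_{i\ge0}$ be simple random walk on $\T$ from $\varrho$, independent of the displacements given $\T$. The joint law, with $\T$ distributed as $\bar\bP$, is $\PP$. Times are always rounded down to integers.

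We say that processes $\W_n$ built from these objects converge to $\W$ \emph{in the quenched sense} if $\EE[\Psi(\W_n)\mid\T,\varphi]\to\EE[\Psi(\W)]$ in probability, for all bounded continuous $\Psi$.
\smallskip

For $p_n\searrow p_c$ put
\[
\W_n(t)=\sqrt{\eps_n/n}\;\varphi\big(X_{tn\eps_n^{-3}}\big),\qquad \kappa=\frac{\mu^4}{3m_2}.
\]
Let $B$ be standard Brownian motion and $\Sigma$ the covariance matrix of $D$. Theorem~1.1 of \cite{HHN20} states that $\W_n\to(\kappa\Sigma)^{1/2}B$ in the Skorokhod topology if $\xi$ is bounded, $D$ is centred with all exponential moments, and $\e^{\delta\sqrt n}\eps_n\to\infty$ for every $\delta>0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $m_2<\infty$, and let $D$ be centred with finite covariance $\Sigma\ne0$.
\begin{enumerate}
\item[(a)] For every $p_n\searrow p_c$, the finite-dimensional distributions of $\W_n$ converge to those of $(\kappa\Sigma)^{1/2}B$.
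\item[(b)] The convergence holds in the Skorokhod topology for every $p_n\searrow p_c$ if and only if $\sup_{x>0}x^4\bar D(x)<\infty$.
\item[(c)] Suppose that $D$ has a moment of order larger than $2$. Then the convergence holds in the Skorokhod topology along a given sequence if and only if
\begin{equation}\label{e:crit}
n\eps_n^{-2}\,\bar D\big(\delta\sqrt{n/\eps_n}\big)\to0\quad\text{for every }\delta>0 .
\end{equation}
\end{enumerate}
Each of these convergences, when it holds, also holds in the quenched sense.
\end{thm}

If $\bar D(x)\asymp x^{-\alpha}$ with $2<\alpha<4$, then \eqref{e:crit} says that $n^{\alpha-2}\eps_n^{4-\alpha}\to\infty$. It was conjectured in \cite{HHN20} that Skorokhod convergence fails for such steps. We see that this is correct for fast sequences $p_n$ and incorrect for slow ones.

\subsection{The scaling factors for a general offspring distribution}
Let $q$ be the extinction probability of $\T$, and put
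\[
\theta=1-q,\qquad \gamma=1-g'(q).
\]
The \emph{backbone} consists of the vertices with infinitely many descendants. Under $\bar\bP$ it is a Galton--Watson tree whose offspring variable $\hat\xi\ge1$ satisfies $\bar\bP(\hat\xi\ge2)=\gamma$. Define
\begin{equation}\label{e:v}
v=\frac{\theta}{1+q}\,\bar\bE\Big[\frac{\hat\xi-1}{\hat\xi+1}\Big],\qquad\text{so that}\qquad \frac{\gamma\theta}6\le v\le\gamma\theta .
\end{equation}

\begin{thm}[Uniform ballisticity]\label{thm:dist}
There is an absolute constant $C$ such that, for every supercritical offspring generating function $g$ with $g(0)>0$ and all $i,j\ge0$,
\[
\EE\Big[\big(\dd(X_i,X_j)-v|i-j|\big)^2\Big]\le\frac{C}{g(0)}\Big(\theta|i-j|+\frac1{\gamma^2}\Big).
\]
\end{thm}

Thus $v$ is the speed, and \eqref{e:v} is a rewriting of the formula of Lyons, Pemantle and Peres \cite{LPP95}. What is new is the error bound. It shows that the speed is attained as soon as the time is much larger than $1/(\gamma v)$. If $m_2<\infty$, then $v\sim\kappa\eps^2$ and $1/(\gamma v)\asymp\eps^{-3}$, by Lemma~\ref{lem:asy} below.

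For Skorokhod convergence we need some regularity. For $\mu<\infty$, let
\[
\chi(u)=\sum_{k\ge0}\PP(\xi>k)\big(1-(1-u)^k\big),\qquad 0\le u\le1 ,
\]
and consider the condition
\begin{equation}\label{H}
\mu<\infty,\text{ and for some }\Lambda>1,\quad \chi(\Lambda u)\ge2\chi(u)\text{ for all }u\le1/\Lambda. \tag{H}
\end{equation}
It holds whenever $\chi(u)\asymp u^\eta$ for some $\eta>0$. This covers $m_2<\infty$, and also $\PP(\xi>k)\asymp k^{-\tau}$ with $1<\tau<2$.

\begin{thm}[General offspring and steps]\label{thm:gen}
Let $\mu\in(1,\infty]$, $p_n\searrow p_c$ and $\gamma va_n\to\infty$, and put $\ell_n=va_n$. Let $S$ be a random walk with step law $D$. Suppose that $(S_{tx}/b(x))_{t\ge0}$ converges in law, as $x\to\infty$, to a strictly stable L\'evy process $Y\not\equiv0$.
\begin{enumerate}
\item[(a)] The finite-dimensional distributions of $\varphi(X_{ta_n})/b(\ell_n)$ converge to those of $Y$.
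\item[(b)] If $Y$ has jumps, then $\max_{i\le a_n}\|\varphi(X_i)\|/b(\ell_n)\to\infty$ in probability.
\item[(c)] Let $D$ be centred with finite covariance, and $b(x)=\sqrt x$. For Skorokhod convergence it is necessary that
\begin{equation}\label{e:critgen}
\gamma a_n\,\bar D\big(\delta\sqrt{\ell_n}\big)\to0\quad\text{for every }\delta>0.
\end{equation}
This is also sufficient if \eqref{H} holds and $D$ has a moment of order larger than $2$.
\end{enumerate}
The convergences in \textup{(a)} and \textup{(c)} also hold in the quenched sense.
\end{thm}

Parts (a) and (b) confirm the prediction of \cite{HHN20} for stable steps. Condition \eqref{e:critgen} says that the walk, which crosses about $\gamma a_n$ different edges, meets no macroscopic displacement.

\subsection{The crossover to critical scaling}
Let $m_2<\infty$ and $\sigma^2=m_2/\mu^2$. Let $\mathbf N$ be It\^o's excursion measure of $2/\sigma$ times reflected Brownian motion, normalised so that the excursions higher than $r$ have mass $2/(\sigma^2r)$. An excursion codes a compact rooted real tree with a mass measure $\nu$. Let $V_r=\int_0^rL_s\,ds$ be the mass of its ball of radius $r$ around the root, where $L_s$ is the local time at level $s$. Then $\mathbf N(L_r)=1$.

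For $\lambda\ge0$, let $\sT_\lambda$ be the unbounded measured tree whose ball of radius $r$ has, for each $r$, the law of that ball under
\begin{equation}\label{e:Tlambda}
\frac{\sigma^2}{\lambda}\sinh\Big(\frac{\lambda L_r}{\sigma^2}\Big)\exp\Big(-\frac{\lambda^2V_r}{2\sigma^2}\Big)\,d\mathbf N .
\end{equation}
For $\lambda=0$ the density is read as $L_r$, and $\sT_0$ is the continuum version of Kesten's critical tree conditioned to survive. Section~\ref{sec:window} shows that these are consistent probability laws.

Given $\sT_\lambda$, let $\B$ be Brownian motion on it, started at the root. Its Dirichlet form on $L^2(\nu)$ is $\frac12\int|\nabla u|^2$, integrated against length \cite{ALW17}. Independently of $\B$, let $\Phi$ be the continuous centred Gaussian field on $\sT_\lambda$ with covariance $|x\wedge y|\Sigma$, where $x\wedge y$ is the last common ancestor.

\begin{thm}[The critical window and below]\label{thm:window}
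Under the assumptions of Theorem~\ref{thm:main}, let $p_n\searrow p_c$, $a_n\to\infty$ and $\mu\eps_na_n^{1/3}\to\lambda\in[0,\infty)$. Then $\B$ does not explode, and the finite-dimensional distributions of $a_n^{-1/6}\varphi(X_{ta_n})$ converge to those of $\Phi(\B_t)$. This limit is not a Brownian motion. If $D$ has a moment of order larger than $2$, then Skorokhod convergence holds if and only if $a_n^{2/3}\bar D(\delta a_n^{1/6})\to0$ for every $\delta>0$.
\end{thm}

So, for finite variances, a diverging time scale gives a Brownian limit exactly when $a_n\eps_n^3\to\infty$. The case $\lambda=0$ was conjectured in \cite{HHN20}, and the case $\lambda>0$ was posed there as a question. The two limits differ. Indeed, $|\B_t|$ is distributed as $t^{1/3}|\B_1|$ when $\lambda=0$. When $\lambda>0$, Theorem~\ref{thm:dist} and Fatou's lemma give $|\B_t|/t\to\lambda^2/(3\sigma^2)$ in $L^2$.

\subsection{About the assumptions}
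Neither hypothesis for sufficiency in Theorem~\ref{thm:gen}(c) can be deleted.

\begin{prop}\label{prop:counter}
\textup{(a)} There are an offspring law with finite mean and sequences $p_n,a_n$ as in Theorem~\ref{thm:gen} for which $\varphi(X_{ta_n})/\sqrt{\ell_n}$ is not tight, although the steps are uniform on $\{-1,1\}$.

\textup{(b)} Whenever $m_2<\infty$, there are a symmetric law $D$ on $\mathbb Z$ with finite variance and a sequence $p_n\searrow p_c$ such that \eqref{e:crit} holds and $\W_n$ is not tight.
\end{prop}

We do not determine what replaces \eqref{e:critgen} in these borderline situations, and we treat the critical window only for $m_2<\infty$.

\subsection{About the proofs}
The proof in \cite{HHN20} uses regeneration times. We use instead the reversibility of the augmented Galton--Watson measure of \cite{LPP95}. The main step is to write the centred local drift as the divergence of an explicit stationary flow with energy $O(\theta)$. A variance bound of Kipnis--Varadhan type \cite{KV86}, obtained from the forward-backward martingales of Lyons and Zheng \cite{LZ88}, then gives Theorem~\ref{thm:dist}.

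For tightness we chain over the whole range of the walk, and time reversal bounds its covering numbers. This avoids the union bound over traps that caused the restriction on $p_n$ in \cite{HHN20}. The truncation of the displacements follows Janson and Marckert \cite{JM05} and Marzouk \cite{Mar20}, who found sharp tail conditions for discrete snakes on critical trees. See \cite{DR26} for general critical branching mechanisms, where an obstruction related to Proposition~\ref{prop:counter}(a) appears. Deducing quenched limits from two independent walks is an idea from \cite{BS02}, used on trees in \cite{PZ08}. Theorem~\ref{thm:window} combines a change of measure with the limit theorems of \cite{DL02,ALW17}.

\subsection{The structure of the paper}
Sections~\ref{sec:tree} and~\ref{sec:walk} collect estimates on the tree and on the walk. Section~\ref{sec:main} deduces Theorems~\ref{thm:main} and~\ref{thm:gen} from them and from Theorem~\ref{thm:dist}. The deferred proofs are in Sections~\ref{sec:flow}--\ref{sec:chain}. Section~\ref{sec:window} treats the critical window, and Section~\ref{sec:counter} the counterexamples.

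\section{Preliminaries: the backbone and its traps}\label{sec:tree}
Constants $c,C$ may depend on $D$ and on the law of $\xi$, but not on $p$ or $n$. In Lemmas~\ref{lem:trap}, \ref{lem:vis} and \ref{lem:core} and in \eqref{e:couple} they are absolute. Along $p_n\searrow p_c$, the number $g(0)=f(1-p_n)$ is bounded away from $0$ and $1$, and $\theta\to0$. We write $m=g'(1)$. Standard facts on electrical networks can be found in \cite{LP16}.

We recall the backbone decomposition \cite[Section 5.7]{LP16}. Let $(g_k)$ be the offspring law of $\T$. Under $\bar\bP$ each backbone vertex, independently of the others, has $\hat\xi$ children in the backbone and $U$ further children, where
\[
\bar\bP(\hat\xi=j,\,U=i)=\binom{i+j}{j}\theta^{j-1}q^ig_{i+j},\qquad j\ge1,\ i\ge0 .
\]
The further children are the roots of independent copies $\T^*_1,\dots,\T^*_U$ of a tree $\T^*$ with generating function $g(qs)/q$. With $\hat g_j=\bar\bP(\hat\xi=j)$, it follows that $\hat g_1=1-\gamma$, $\bar\bE\hat\xi=m$, and
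\begin{equation}\label{e:U}
\bar\bE[U;\hat\xi=j]=\frac q\theta(j+1)\hat g_{j+1},\qquad
\bar\bE[U(U-1);\hat\xi=j]=\frac{q^2}{\theta^2}(j+1)(j+2)\hat g_{j+2}.
\end{equation}
To each backbone vertex we attach the variables
\[
w=\hat\xi+1+2\sum_{i\le U}|\T_i^*|,\qquad A=\frac{\hat\xi-1-vw}{\hat\xi+1}.
\]
Thus $w$ is the total degree of the vertex and its finite subtrees, counting an edge to a parent.

\begin{lem}[Moments of the traps]\label{lem:trap}
We have $\bE|\T^*|=1/\gamma$, $\bE|\T^*|^2\le2/(\gamma^2\theta)$, $\bar\bE A=0$ and $\bar\bE A^2\le C\gamma$. Moreover, $\bar\bE w=m+1+2q(m-1+\gamma)/(\gamma\theta)$.
\end{lem}
\begin{proof}
The offspring law of $\T^*$ has mean $1-\gamma$ and second factorial moment $qg''(q)=2q\hat g_2/\theta\le2q\gamma/\theta$. The total progeny has mean $1/\gamma$, and its variance is $\gamma^{-3}$ times the offspring variance. This gives the first two claims.

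By \eqref{e:U}, $\bar\bE[U/(\hat\xi+1)]=q\gamma/\theta$. Hence $\bar\bE[w/(\hat\xi+1)]=(1+q)/\theta$, and $\bar\bE A=0$ by \eqref{e:v}. Also $\bar\bE[U(U-1)/(\hat\xi+1)^2]\le3\gamma/(2\theta^2)$, so
\[
\bar\bE\Big[\Big(\frac{w}{\hat\xi+1}\Big)^2\Big]\le2+8\Big(\frac\gamma\theta\cdot\frac{2}{\gamma^2\theta}+\frac{3\gamma}{2\theta^2}\cdot\frac1{\gamma^2}\Big)\le\frac{30}{\gamma\theta^2}.
\]
Since $v\le\gamma\theta$ and $\bar\bP(\hat\xi\ge2)=\gamma$, we get $\bar\bE A^2\le C\gamma$. Finally, \eqref{e:U} gives $\bar\bE U=q(m-1+\gamma)/\theta$.
\end{proof}

For a backbone vertex $x$, let $\vis(x)$ be the product of $1/\hat\xi$ over the strict ancestors of $x$. This is the unit flow that splits equally at each vertex, the visibility measure of \cite{LPP95}. Let $\mathcal R$ be the effective resistance from $\varrho$ to infinity.

\begin{lem}[The equally splitting flow]\label{lem:vis}
The series $F(\T)=\sum_x\vis(x)A(x)$, summed over the backbone generation by generation, converges $\bar\bP$-almost surely, and $\bar\bE F^2\le C$. Also $\bar\bE\mathcal R^2\le16/\gamma^2$.
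\end{lem}
\begin{proof}
Put $I_j=\sum_{|x|=j}\vis(x)^2\le1$. Then $\bar\bE I_j=(\bar\bE[1/\hat\xi])^j\le(1-\gamma/2)^j$. Given the earlier generations, the variables $A(x)$ with $|x|=j$ are independent and centred. So the partial sums form a martingale, with second moment at most $\bar\bE A^2\sum_j\bar\bE I_j\le C$. By Thomson's principle $\mathcal R\le\sum_{j\ge1}I_j$, whence $\|\mathcal R\|_2\le\sum_{j\ge1}(1-\gamma/2)^{j/2}\le4/\gamma$.
\end{proof}

Let $u_s$ be the $\bP$-probability that $\T$ has height at least $s$.

\begin{lem}[Near-critical asymptotics]\label{lem:asy}
Assume \eqref{H}, and put $\beta=\log_2\Lambda$. For $p$ close to $p_c$ we have $\gamma\le m-1\le\Lambda\gamma$ and
\[
u_s\le C\theta\big(1+(\gamma s)^{-\beta}\big)\quad(s\ge1),\qquad u_s-\theta\le C\theta\e^{-\gamma s}\quad(s\ge1/\gamma).
\]
If $m_2<\infty$, then $\gamma\sim\mu\eps$, $\theta\sim2\mu\eps/\sigma^2$ and $v\sim\kappa\eps^2$ as $p\searrow p_c$.
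\end{lem}
\begin{proof}
The function $\chi$ is increasing and concave, and $1-g(1-u)=pu(\mu-\chi(pu))$. Evaluating this identity and its derivative at $u=\theta$ gives
\begin{equation}\label{e:chi}
\mu\eps=m-1=p\chi(p\theta),\qquad\gamma=p^2\theta\chi'(p\theta).
\end{equation}
For $u\le1/\Lambda$, concavity and \eqref{H} give $\chi(u)\ge u\chi'(u)\ge(\chi(\Lambda u)-\chi(u))/(\Lambda-1)\ge\chi(u)/\Lambda$. This compares $\gamma$ with $m-1$.

Next, $u_{s+1}=u_s\big(1-p\chi(pu_s)+p\chi(p\theta)\big)$. As long as $u_s\ge\Lambda\theta$, iterating \eqref{H} gives
\[
p\chi(pu_s)-p\chi(p\theta)\ge\tfrac12p\chi(pu_s)\ge\tfrac14\gamma(u_s/\theta)^{1/\beta}.
\]
So $(\theta/u_s)^{1/\beta}$ increases by at least $\gamma/(4\beta)$ at each such step, which proves the bound on $u_s$. By convexity of $g$ we have $u_{s+1}-\theta\le(1-\gamma)(u_s-\theta)$. Starting from $s=\lceil1/\gamma\rceil$ gives the second bound.

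If $m_2<\infty$, then $\chi'(0)=m_2/2$, and \eqref{e:chi} gives the asymptotics of $\theta$ and $\gamma$. Furthermore $\hat g_2=\theta g''(q)/2\sim\gamma=\sum_{j\ge2}\hat g_j$. So $v\sim\gamma\theta/6\sim\kappa\eps^2$ by \eqref{e:v}.
\end{proof}

\section{Preliminaries: the stationary walk and its range}\label{sec:walk}
Join the roots $\varrho,\varrho'$ of two independent $\bP$-trees $\T,\T'$ by an edge. Call the result $\T^+$, and let $X^+$ be simple random walk on it from $\varrho$. For neighbours $x,y$, let $\T_{xy}$ be the component of $y$, rooted at $y$, after the edge between them is removed.

The two sides of the first edge that the walk crosses are independent $\bP$-trees, and the tree seen from the walk is stationary and reversible \cite[Theorem 3.1]{LPP95}. That is, up to isomorphism, the law of the tree with the marked path $(X^+_0,\dots,X^+_n)$ is unchanged by shifting or reversing time. This remains true under $\QQ$, the law conditioned on $\T^+$ being infinite. That event has probability $1-q^2$.

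We recover $\PP$ as follows. Condition $\QQ$ on $\T'=\{\varrho'\}$, an event of probability $g(0)/(1+q)\ge g(0)/2$. Then $\T$ has law $\bar\bP$, and erasing the round trips to $\varrho'$ from $X^+$ gives $X$. Let $\Gamma$ be the total number of erased steps. Given $\T$, the variable $\Gamma/2$ is geometric with mean $\mathcal R$. Write $R_a$ and $R_a^+$ for the sets of vertices visited by $X$ and $X^+$ up to time $a$. Then, by Lemma~\ref{lem:vis},
\begin{equation}\label{e:couple}
\dd(X_i,X_i^+)\le\Gamma,\qquad R_a\subset R^+_{a+\Gamma},\qquad R_a^+\subset R_a\cup\{\varrho'\},\qquad\EE\Gamma^2\le C\gamma^{-2}.
\end{equation}
So bounds under $\QQ$ pass to $\PP$ at the cost of a factor $2/g(0)$.

Let $\deg_\infty(x)$ be the number of neighbours $y$ of $x$ with $\T_{xy}$ infinite. The vertices with $\deg_\infty\ge2$ form the \emph{core}. It is $\QQ$-almost surely a non-empty subtree, and its edges are those with two infinite sides. Let $\pi(x)$ be the core vertex nearest to $x$, and $\dep(x)=\dd(x,\pi(x))$.

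\begin{lem}[The walk on the core]\label{lem:core}
For all integers $s,n\ge0$, we have $\QQ(\dep(\varrho)>s)\le(1-\gamma)^s$ and
\[
\EE_\QQ\Big[\max_{i,j\le n}\big(\dd(\pi(X_i^+),\pi(X_j^+))-v|i-j|\big)^2\Big]\le C\theta n .
\]
\end{lem}
This is proved in Section~\ref{sec:flow}. The next two lemmas, in which $p$ is close to $p_c$, are proved in Section~\ref{sec:range}.

\begin{lem}[The range]\label{lem:range}
\textup{(a)} For $a,K\ge1$ we have $\PP(|R_a|\le\gamma a/K)\le C/K$.

\textup{(b)} Assume \eqref{H} and $\gamma va\ge1$, and let $\mathcal A$ be a measurable set of rooted trees. The $\QQ$-expected number of $i<a$ such that $X^+_{i+1}\notin R_i^+$ and $\T_{X_i^+X_{i+1}^+}\in\mathcal A$ is at most $C\gamma a\,\bP(\mathcal A)$.
\end{lem}

\begin{lem}[Distances at all times]\label{lem:unif}
Assume \eqref{H}. The variables
\[
\frac{\gamma}{\sqrt N}\max_{i,j\le a}\big|\dd(X_i,X_j)-v|i-j|\big|,\qquad N=\gamma va,
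\]
are tight under $\PP$, uniformly over $p$ and $a$ with $N\ge1$.
\end{lem}

Our last estimate, proved in Section~\ref{sec:chain}, concerns the embedding of a general tree.

\begin{lem}[Oscillation of the embedding]\label{lem:chain}
Let $D$ be centred with a moment of order larger than $2$, and let $\ell_n\to\infty$. Let $T_n$ be random finite rooted trees, embedded by independent displacements with law $D$. Let $N_n(s)$ count the non-root vertices of $T_n$ that have a descendant at distance $s$. Suppose that, for some $C,\beta>0$, all $0\le s\le\ell_n$ and all $\delta>0$,
\[
\EE N_n(s)\le C\ell_n\Big(\frac{\ell_n}{s+1}\Big)^\beta,\qquad \EE[N_n(0)]\,\bar D\big(\delta\sqrt{\ell_n}\big)\to0 .
\]
Then, for every $\delta>0$,
\[
\lim_{\rho\to0}\limsup_{n\to\infty}\PP\Big(\max_{x,y\in T_n:\ \dd(x,y)\le\rho\ell_n}\|\varphi(x)-\varphi(y)\|>\delta\sqrt{\ell_n}\Big)=0 .
\]
\end{lem}

\section{The scaling limit: proof of Theorems \ref{thm:main} and \ref{thm:gen}}\label{sec:main}
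We write $a=a_n$, $\ell=\ell_n$ and $N=\gamma\ell$. Thus $N\to\infty$ and $\ell\to\infty$. The first four steps prove Theorem~\ref{thm:gen}, and the fifth deduces Theorem~\ref{thm:main}.
\medskip

\textbf{First step: finite-dimensional distributions.}
Fix $0=t_0<t_1<\dots<t_k$ and put $x_i=X_{t_ia}$. By \eqref{e:v}, $(\theta a+\gamma^{-2})/\ell^2\le6/N+1/N^2$. So Theorem~\ref{thm:dist} gives $\dd(x_i,x_j)/\ell\to|t_i-t_j|$ in probability. Let $y_i=x_i\wedge x_k$. Since $2|y_i|=|x_i|+|x_k|-\dd(x_i,x_k)$, we get
\[
|y_i|=t_i\ell+o_\PP(\ell),\qquad\dd(x_i,y_i)=o_\PP(\ell).
\]
Given the tree and the walk, $\varphi$ along any path leading away from the root is a copy of $S$. Hence $(\varphi(y_i)/b(\ell))_i$ converges to $(Y_{t_i})_i$. The difference $\varphi(x_i)-\varphi(y_i)$ is a sum of $o_\PP(\ell)$ displacements, so it is $o_\PP(b(\ell))$. This proves (a).
\medskip

\textbf{Second step: two walks.}
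Let $X'$ be a second walk on the same embedded tree, conditionally independent of $X$. Write $P_\T$ and $E_\T$ for probability and expectation given $\T$. Fix $j$ and put $G(x)=\sum_{i<j}P_\T(X_i=x)/\deg x$.

If $y$ is a child of $x$, then $G(x)-G(y)$ is the expected net number of crossings from $x$ to $y$. It therefore equals the probability that $X_j$ is $y$ or a descendant of $y$. Also $\sum_{y\sim x}(G(x)-G(y))=\mathbf 1_{\{x=\varrho\}}-P_\T(X_j=x)$. Summation by parts gives
\[
E_\T|X_j\wedge X_j'|=\sum_{\text{edges }xy}(G(x)-G(y))^2=G(\varrho)-E_\T G(X_j)\le\mathcal R .
\]
By Lemma~\ref{lem:vis}, $|X_{t_ka}\wedge X'_{t_ka}|=O_\PP(1/\gamma)=o_\PP(\ell)$. Beyond this common ancestor, the two ancestral lines carry independent displacements. So the first step shows that the two rescaled processes converge jointly, in finite-dimensional distributions, to independent copies of $Y$.

If each process is tight, the joint convergence also holds in path space. In either case, for bounded continuous $\Psi$, the first two moments of the conditional expectation of $\Psi$ given $(\T,\varphi)$ converge to $\EE\Psi(Y)$ and $(\EE\Psi(Y))^2$. This proves the quenched statements.
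\medskip

\textbf{Third step: long edges.}
Given $R_a$, its $|R_a|-1$ edges carry independent displacements with law $D$. Note that $\gamma a\ge\ell/\theta$ and $\theta\to0$.

If $Y$ has jumps, then $\ell\bar D(Kb(\ell))$ converges to a positive limit for each $K$. By Lemma~\ref{lem:range}(a), with probability tending to one the walk crosses an edge longer than $Kb(\ell)$. This proves (b).

If \eqref{e:critgen} fails for some $\delta$, the same lemma shows that, along a subsequence, the walk crosses an edge longer than $\delta\sqrt\ell$ with probability bounded away from zero. This rules out Skorokhod convergence to a continuous limit, and proves necessity in (c).
\medskip

\textbf{Fourth step: tightness.}
Assume the hypotheses for sufficiency in (c), and fix $T\ge1$. We apply Lemma~\ref{lem:chain} under $\QQ$ to the tree $R^+_{2Ta}$, rooted at $\varrho$. By Lemmas~\ref{lem:range}(b) and~\ref{lem:asy}, and since $\gamma\ell\ge1$,
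\[
\EE_\QQ N_n(s)\le C\gamma au_s\le C\ell\big(1+(\gamma s)^{-\beta}\big)\le C\ell(\ell/s)^\beta,\qquad1\le s\le\ell .
\]
Also $\EE_\QQ N_n(0)\le C\gamma a\le C\gamma au_1$. With \eqref{e:critgen}, this verifies both hypotheses of the lemma.

By \eqref{e:couple}, its conclusion holds under $\PP$ for $R_{Ta}$. By Lemma~\ref{lem:unif}, for each $\rho>0$, with probability tending to one, $\dd(X_{sa},X_{ta})\le\rho\ell$ for all $s,t\le T$ with $|s-t|\le\rho/2$. So the modulus of continuity of $\varphi(X_{ta})/\sqrt\ell$ is asymptotically small. This gives tightness and completes the proof of Theorem~\ref{thm:gen}.
\medskip

\textbf{Fifth step: finite variance.}
Take $a=n\eps_n^{-3}$. Lemma~\ref{lem:asy} gives $\gamma va\asymp n$, $\ell\sim\kappa n/\eps_n$ and $\gamma a\asymp n\eps_n^{-2}$. Hence parts (a) and (c) of Theorem~\ref{thm:main} follow from Theorem~\ref{thm:gen}, as does the necessity of \eqref{e:crit} for every $D$ with finite variance.

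If $\bar D(x)\le Cx^{-4}$, then $D$ has a third moment, and the expression in \eqref{e:crit} is at most $C\delta^{-4}/n$. Conversely, suppose that $x^4\bar D(x)$ is unbounded. Choose $x_n$ with $x_n^4\bar D(x_n)\ge n$, growing so fast that $\eps_n=n/x_n^2$ decreases to zero. For $\delta=1$ the expression in \eqref{e:crit} equals $x_n^4\bar D(x_n)/n\ge1$. This proves (b). \qed

\section{A stationary flow: proof of Lemma \ref{lem:core} and Theorem \ref{thm:dist}}\label{sec:flow}
\textbf{The flow.} Define an antisymmetric function on the directed edges of $\T^+$ by
\[
\Theta(x,y)=-\Theta(y,x)=
\begin{cases}
F(\T_{yx})-F(\T_{xy})&\text{if both sides are infinite},\\
v(2|\T_{xy}|-1)&\text{if }\T_{xy}\text{ is finite}.
\end{cases}
\]
By Lemma~\ref{lem:vis} and stationarity, it is almost surely defined on all edges. We claim that
\begin{equation}\label{e:div}
\sum_{y\sim x}\Theta(x,y)=(\deg_\infty(x)-2)^+-v\deg x .
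\end{equation}
For a finite side, $2|\T_{xy}|-1$ is the sum of the degrees of its vertices. This gives \eqref{e:div} outside the core.

Now let $x$ be a core vertex with core neighbours $y_1,\dots,y_k$. Let $w$ be the total degree of $x$ and the finite trees attached to it. In each tree $\T_{y_ix}$, the root $x$ has $k-1$ backbone children and this same value of $w$. So
\[
F(\T_{y_ix})=\frac{k-2-vw}{k}+\frac1{k-1}\sum_{j\ne i}F(\T_{xy_j}).
\]
Summing over $i$ gives $\sum_i\Theta(x,y_i)=k-2-vw$. The other edges at $x$ contribute $v(w-\deg x)$, which proves \eqref{e:div}.

Under $\QQ$, the first edge crossed lies in the core with probability $\theta^2/(1-q^2)\le\theta$, and then both sides have law $\bar\bP$. Otherwise its finite side has the law of $\T^*$. By Lemmas~\ref{lem:trap} and~\ref{lem:vis},
\begin{equation}\label{e:energy}
\EE_\QQ\,\Theta(X_0^+,X_1^+)^2\le4\theta\,\bar\bE F^2+4v^2\,\bE|\T^*|^2\le C\theta .
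\end{equation}

\textbf{Two martingales.} Put $\bar\Theta(x)=\sum_{y\sim x}\Theta(x,y)/\deg x$. Then
\[
M_k=\sum_{i<k}\big(\Theta(X_i^+,X_{i+1}^+)-\bar\Theta(X_i^+)\big)
\]
is a martingale, and $\EE_\QQ M_n^2\le C\theta n$ by \eqref{e:energy}. Let $(M_k')_{k\le n}$ be the same functional of the reversed path $(X^+_{n-i})_{i\le n}$. It has the law of $(M_k)_{k\le n}$. By antisymmetry,
\[
2\sum_{i<k}\bar\Theta(X_i^+)=\bar\Theta(X_0^+)-\bar\Theta(X_k^+)-M_k-M_n'+M_{n-k}' .
\]
Apply Doob's inequality to $M$ and $M'$, and bound the maximum of $\bar\Theta(X_k^+)^2$ by the sum. This gives
\begin{equation}\label{e:KV}
\EE_\QQ\max_{k\le n}\Big(\sum_{i<k}\bar\Theta(X_i^+)\Big)^2\le C\theta n .
\end{equation}

\textbf{Distances.} Choose an end of $\T^+$ as a measurable function of the ordered tree. Let $h$ be the function on the core that vanishes at $\pi(\varrho)$ and decreases by one along each edge directed towards this end. Extend it by $h(x)=h(\pi(x))$. The mean increment of $h$ in a step from $x$ is $(\deg_\infty(x)-2)^+/\deg x$, which equals $v+\bar\Theta(x)$ by \eqref{e:div}. So
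\[
h(X_k^+)-vk-\sum_{i<k}\bar\Theta(X_i^+)
\]
is a martingale. Only steps along core edges change $h$, so its increments have second moment at most $\theta$. With \eqref{e:KV}, we conclude that
\[
\Delta=\max_{k\le n}|h(X_k^+)-vk|\qquad\text{satisfies}\qquad\EE_\QQ\Delta^2\le C\theta n .
\]
For core vertices, $\dd(x,y)=h(x)+h(y)-2\min_{[x,y]}h$, where $[x,y]$ is the path between them. For $i\le j\le n$, the projected walk visits the whole path from $\pi(X_i^+)$ to $\pi(X_j^+)$ between times $i$ and $j$. The minimum of $h$ on this path is therefore within $\Delta$ of $vi$. Hence
\[
\big|\dd(\pi(X_i^+),\pi(X_j^+))-v(j-i)\big|\le4\Delta .
\]

If $\varrho$ is outside the core, then exactly one neighbour $y$ has $\T_{\varrho y}$ infinite, and this tree has law $\bar\bP$. The event $\dep(\varrho)>s$ requires its first $s$ backbone vertices to have one backbone child each, which has probability $(1-\gamma)^s$. This proves Lemma~\ref{lem:core}.

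In particular $\EE_\QQ\dep(X_i^+)^2\le C\gamma^{-2}$ for all $i$. By stationarity,
\[
\EE_\QQ\big(\dd(X_i^+,X_j^+)-v|i-j|\big)^2\le C\big(\theta|i-j|+\gamma^{-2}\big).
\]
Conditioning on $\T'=\{\varrho'\}$ and using \eqref{e:couple} gives Theorem~\ref{thm:dist}. \qed

\section{The range of the walk: proof of Lemmas \ref{lem:range} and \ref{lem:unif}}\label{sec:range}
We use the following standard fact. For a walk from $z$, killed on a set or run forever, the expected number of steps along any given directed edge is at most the effective resistance from $z$ to that set or to infinity.

\subsection{Proof of Lemma \ref{lem:range}}
(a) Let $I$ be the number of pairs $i,j<a$ such that steps $i$ and $j$ of $X^+$ use the same edge. By Cauchy--Schwarz, at least $a^2/I$ different edges are crossed. So $|R_a|\ge a^2/I$ by \eqref{e:couple}. By Lemma~\ref{lem:vis}, the resistance from $\varrho$ to infinity in $\T^+$ has $\QQ$-mean at most $1+4/\gamma$. Stationarity and the fact above give $\EE_\QQ I\le Ca/\gamma$. Now apply Markov's inequality.

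(b) Let $\tau$ be the time at which a walk from $\varrho$ on $\T\cup\{\varrho'\}$ hits $\varrho'$. Time reversal turns the event counted at time $i$ into the event that $\T_{X_1^+X_0^+}\in\mathcal A$ and that $X_0^+$ is not visited at times $1,\dots,i+1$. Before we condition on $\T^+$ being infinite, these two requirements concern independent trees. So the event has probability $\bP(\mathcal A)\bP(\tau>i)$.

On a finite tree $\T$, the mean of $\tau$ is $2|\T|-1$. Splitting according to whether $\T$ is finite, summing over $i<a$ and dividing by $1-q^2\ge\theta$, we bound the expectation in the lemma by
\[
\bP(\mathcal A)\Big(\bar\bE[\tau\wedge a]+\frac{2}{\gamma\theta}\Big).
\]
Let $r=\lceil1/\gamma\rceil$. Let $\hat G_r$ be the size of generation $r$ of the backbone, and $\tau_r$ its hitting time. By Lemma~\ref{lem:asy}, $\bar\bE\hat G_r=m^r\le C$.

Given the tree, the probability of $\tau_r<\tau$ is the conductance between $\varrho'$ and this generation. Backbone generations do not decrease in size, so this conductance is at most $\hat G_r/r$. The resistance from $\varrho$ to $\varrho'$ is $1$, so the mean of $\tau\wedge\tau_r$ is at most the sum of $w(x)$ over the backbone vertices with $|x|<r$. Lemmas~\ref{lem:trap} and~\ref{lem:asy} give $\bar\bE w\le C/\theta$. Therefore
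\[
\bar\bE[\tau\wedge a]\le rm^r\,\bar\bE w+am^r/r\le\frac{C}{\gamma\theta}+C\gamma a .
\]
Finally, $1/(\gamma\theta)\le1/v\le\gamma a$. \qed

\subsection{Proof of Lemma \ref{lem:unif}}
Let $s\ge1/\gamma$ be an integer. Suppose that $\dep(\varrho)\le s$ and that $\dep(X_k^+)\ge3s$ for some $k\le a$. On the path from $\pi(X_k^+)$ to $X_k^+$, consider the $s$ edges between depths $s$ and $2s$. The walk has crossed each of them, and the side of each that does not contain $\varrho$ is a finite tree of height at least $s$. Such trees have $\bP$-probability $u_s-\theta$. By Lemmas~\ref{lem:core}, \ref{lem:range}(b) and~\ref{lem:asy},
\[
\QQ\Big(\max_{k\le a}\dep(X_k^+)\ge3s\Big)\le\e^{-\gamma s}+\frac{C\gamma a(u_s-\theta)}{s}\le C\Big(1+\frac{va}{s}\Big)\e^{-\gamma s}.
\]
For $s=\lceil K\sqrt N/\gamma\rceil$ with $K\ge1$, this is at most $C(1+\sqrt N)\e^{-K\sqrt N}$. That tends to zero as $K\to\infty$, uniformly in $N\ge1$. Since $\theta a\le6N/\gamma^2$, the lemma follows from Lemma~\ref{lem:core} and \eqref{e:couple}. \qed

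\section{The oscillation of the embedding: proof of Lemma \ref{lem:chain}}\label{sec:chain}
We drop the index $n$.
\smallskip

\textbf{Nets.} Consider vertices at pairwise distances larger than $4s$, where $s\ge1$ is an integer. At most one of them is within $2s$ of the root. Each of the others has $s$ ancestors at distances $s,\dots,2s-1$ from it. These ancestors are counted by $N(s)$, and no two of the vertices share one. Hence $T$ is covered by $1+N(s)/s$ balls of radius $4s$. It is also covered by its $1+N(0)$ vertices.

Let $\mathcal N_j$ be a smallest subset of $T$ within distance $2^{-j}\ell$ of every vertex. We have shown that $\EE|\mathcal N_j|\le C2^{j(1+\beta)}$ for $j\ge0$. Put $b=\beta+2$. By Markov's inequality, outside an event of probability $C/K$,
\begin{equation}\label{e:nets}
|\mathcal N_j|\le K2^{jb}\quad\text{for all }j\ge0 .
\end{equation}
Fix $K$ and condition on a tree satisfying \eqref{e:nets}. Let $j_1$ be the least $j$ with $2^j>\ell$. Then $\mathcal N_{j_1}=T$, so $|T|\le K(2\ell)^b$. The case $j=0$ shows that $T$ has height at most $3K\ell$.
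\smallskip

\textbf{Truncation.} Let $D$ have a moment of order $2+\eta$. Put $c=\eta/(4+2\eta)$ and $y=\ell^{(1-c)/2}$, so that $y^{2+\eta}=\ell^{1+\eta/4}$. Write each displacement as
\[
Z=Z'+z+Z\mathbf 1_{\{\|Z\|>y\}},\qquad z=\EE[Z;\|Z\|\le y].
\]
Since $D$ is centred, $\|z\|\le Cy^{-1-\eta}$. So the constants $z$ contribute $O(y\ell^{-\eta/4})=o(\sqrt\ell)$ along any ancestral line.

Fix an integer $J>4b/\eta$. The probability that some ancestral line has $J$ displacements longer than $y$ is at most
\[
K(2\ell)^b\big(3K\ell\bar D(y)\big)^J\le C_K\ell^{\,b-J\eta/4}\to0 .
\]
By the second hypothesis of the lemma, before conditioning, the longest displacement in $T$ is $o_\PP(\sqrt\ell)$. So the long displacements contribute $o_\PP(\sqrt\ell)$, uniformly over $T$.
\smallskip

\textbf{Chaining.} It remains to treat the embedding $\varphi'$ built from the variables $Z'$. These are centred, are bounded by $2y$, and have bounded variance. For $r\ge2$ and $\dd(x,x')\le s$, Rosenthal's inequality gives
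\[
\EE\|\varphi'(x)-\varphi'(x')\|^r\le C_r\big(s^{r/2}+sy^{r-2}\big)\le C_r\big(\sqrt s+y\big)^r .
\]
Take $r=8b/c$. Let $O_j$ be the maximum of $\|\varphi'(x)-\varphi'(x')\|$ over $x,x'\in\mathcal N_j\cup\mathcal N_{j+1}$ with $\dd(x,x')\le3\cdot2^{-j}\ell$. There are at most $C_K2^{2jb}$ such pairs, so
\[
\|O_j\|_r\le C_K2^{jc/4}\big(2^{-j/2}\sqrt\ell+y\big).
\]
Approximate two vertices at distance at most $2^{-j_0}\ell$ successively in $\mathcal N_{j_0},\dots,\mathcal N_{j_1}$. Their images under $\varphi'$ then differ by at most $3\sum_{j_0\le j\le j_1}O_j$. This sum has $L^r$-norm at most $C_K\sqrt\ell\,(2^{-j_0/4}+\ell^{-c/4})$. Let $n$, then $j_0$, and then $K$ tend to infinity. \qed

\section{The critical window: proof of Theorem \ref{thm:window}}\label{sec:window}
Put $\ell=\lfloor a_n^{1/3}\rfloor$, fix $r>0$ and let $h=\lfloor r\ell\rfloor$. We rescale a discrete tree by giving each edge length $1/\ell$ and each vertex $x$ mass $\deg(x)/(2\ell^2)$. Using mass $\ell^{-2}$ per vertex instead makes no difference in the limit. Convergence of trees is in the rooted Gromov--Hausdorff--Prokhorov topology. We use two known results.

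\begin{enumerate}
\item[(DL)] Let critical offspring laws converge, together with their variances, to a law with variance $\sigma^2\in(0,\infty)$. Then the rescaled trees, conditioned to reach generation $h$, converge in law to the tree under $\mathbf N(\,\cdot\mid\text{height}>r)$. This is \cite[Proposition 2.5.2]{DL02}, in its form for contour functions, which implies convergence of the measured trees they code. Its hypotheses follow from the Lindeberg central limit theorem and from \eqref{e:Kol} below.
\item[(ALW)] Suppose that rescaled finite trees converge to a compact real tree with a finite measure of full support. Then all the trees embed isometrically in one space, in which the simple random walks from the roots, run at rate $\ell^3$, converge in law to Brownian motion on the limit \cite[Theorem 1]{ALW17}.
\end{enumerate}

\textbf{First step: a change of measure.}
Let $\zeta\in(q,1)$ solve $\zeta g'(\zeta)=g(\zeta)$. The generating function $\tilde g(s)=g(\zeta s)/g(\zeta)$ is critical. Let $\tilde\bP$ and $\tilde u_s$ refer to its tree. We have $\tilde g(s)\to f(1-p_c+p_cs)$, and $\tilde g''(s)\to\sigma^2$ as $n\to\infty$ and $s\to1$ jointly. So the increments $1/\tilde u_{s+1}-1/\tilde u_s$ are bounded below by a positive constant, and they tend to $\sigma^2/2$ as $n,s\to\infty$. This gives Kolmogorov's estimates
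\begin{equation}\label{e:Kol}
\tilde u_s\le\frac{C}{s+1},\qquad\ell\tilde u_h\to\frac2{\sigma^2r}.
\end{equation}
On $[q,1]$ we have $g''=\sigma^2+o(1)$ uniformly, and $g(s)-s$ vanishes at both endpoints. Taylor's formula and Lemma~\ref{lem:asy} give
\begin{equation}\label{e:zeta}
1-\zeta\sim\frac\theta2\sim\frac{\mu\eps}{\sigma^2},\qquad1-\frac{g(\zeta)}\zeta\sim\frac{\mu^2\eps^2}{2\sigma^2}.
\end{equation}

Let $G_j$ be the size of generation $j$, and $V=\sum_{j<h}G_j$. Multiplying the ratios of the offspring probabilities, we find that on generations $0,\dots,h$ the density of $\bar\bP$ with respect to $\tilde\bP(\,\cdot\mid G_h>0)$ is
\begin{equation}\label{e:density}
\frac{\tilde u_h}{\theta}\Big(\frac{g(\zeta)}{\zeta}\Big)^{V}\zeta^{1-G_h}\big(1-q^{G_h}\big).
\end{equation}

\textbf{Second step: convergence of balls.}
The limit measure in (DL) charges no sphere around the root. So the balls of radius $r$ converge, jointly with $V/\ell^2\to V_r$ and with the masses of annuli. After generation $h$, the sequence $(G_j)$ is a martingale, with
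\[
\tilde\bE[(G_{h+j}-G_h)^2\mid G_h>0]=j\tilde g''(1)/\tilde u_h\le Cj\ell .
\]
Comparing $G_h$ with its average over the next $\delta\ell$ generations, and letting $\delta\to0$, shows that $G_h/\ell\to L_r$ jointly as well. By \eqref{e:Kol} and \eqref{e:zeta}, the density \eqref{e:density} converges jointly to $2/(\sigma^2r)$ times the density in \eqref{e:Tlambda}.

The densities are uniformly integrable. For $\lambda=0$ this holds because the limit has mean one. For $\lambda>0$ they are uniformly bounded on $\{G_h\le K\ell\}$, while $\bar\bP(G_h>K\ell)\le m^h/(\theta K\ell)\le C/K$. Hence \eqref{e:Tlambda} is a probability law, and under $\bar\bP$ the rescaled ball converges to it. These laws are consistent in $r$ because the discrete ones are.
\medskip

\textbf{Third step: convergence of the walk.}
By (ALW) and Skorokhod's representation theorem, the walk on the ball converges to Brownian motion on the ball of $\sT_\lambda$. The limit is continuous, so we may pass from continuous to discrete time. Until level $r$ is reached, these processes agree with the ones on the full trees. By the portmanteau theorem, the following two statements are therefore equivalent:
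\begin{itemize}
\item $\B$ does not explode;
\item $\max_{i\le Ta_n}|X_i|/\ell$ is tight for every $T$.
\end{itemize}
For $\lambda>0$ the second statement follows from Lemma~\ref{lem:unif}. For $\lambda=0$, the law of $\sT_0$ is invariant when distances are multiplied by $c$ and masses by $c^2$. So the hitting time of level $r$ is distributed as $r^3$ times that of level $1$, which is positive, and the first statement holds. Letting $r\to\infty$, we obtain
\begin{equation}\label{e:distconv}
\big(\dd(X_{sa_n},X_{ta_n})/\ell\big)_{s,t\ge0}\to\big(\dd(\B_s,\B_t)\big)_{s,t\ge0}
\end{equation}
in law, for locally uniform convergence.
\medskip

\textbf{Fourth step: the embedding.}
The subtree spanned by $\varrho$ and $X_{t_1a_n},\dots,X_{t_ka_n}$ consists of at most $2k$ segments. They carry independent displacements, and their lengths are determined by the distances in \eqref{e:distconv}. The central limit theorem gives convergence of the finite-dimensional distributions to those of $\Phi(\B_t)$.

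Suppose that $\ell^2\bar D(\delta\sqrt\ell)\to0$ for all $\delta$. Under $\tilde\bP(\,\cdot\mid G_h>0)$, the tree formed by generations $0,\dots,h$ has
\[
\EE N_n(s)\le h\tilde u_s/\tilde u_h\le C\ell^2/(s+1).
\]
So Lemma~\ref{lem:chain} applies with $\beta=1$. Its conclusion passes to $\bar\bP$ by the uniform integrability of \eqref{e:density}. Together with \eqref{e:distconv}, this gives tightness.

For the converse, repeat the proof of Lemma~\ref{lem:range}(a) for the walk stopped at generation $h$. The resistances involved are at most $2h$, so $\EE I\le Ca_nh$. Taking $r$ large shows that $\ell^2/|R_{a_n}|$ is tight. Necessity now follows as in the third step of Section~\ref{sec:main}.

Finally, given $\sT_\lambda$ and $\B$, the vector $\Phi(\B_t)$ is centred Gaussian with covariance $|\B_t|\Sigma$. If $\Phi(\B)$ were a Brownian motion, uniqueness of Laplace transforms would give $|\B_t|=ct$ for a constant $c$. Level $r$ would then be hit at time $r/c$. But by the occupation formula of \cite{ALW17}, the conditional mean of this time given $\sT_\lambda$ is at most $2rV_r$, which is $o(r)$ as $r\to0$. This is a contradiction. \qed

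\section{Two counterexamples: proof of Proposition \ref{prop:counter}}\label{sec:counter}
\subsection{Offspring with barely a mean}
Take $\mu>1$ and $\PP(\xi>k)\sim k^{-1}(\log k)^{-3/2}$. Then $\mu<\infty$ and $u\chi'(u)\asymp(\log(1/u))^{-3/2}$ as $u\to0$. With $L=\log(1/\theta)$, \eqref{e:chi} gives $\gamma\asymp L^{-3/2}$. Take any $p_n\searrow p_c$, and choose $a=a_n$ with $\gamma va=L^{1/4}$. Then $\ell\asymp L^{7/4}$, and $s=\lceil L^{15/16}\rceil$ is much larger than $\sqrt\ell$. Since $\gamma a\ge\ell\e^L$, Lemma~\ref{lem:range}(a) shows that $|R_a|\ge\e^L$ with probability tending to one.

Now do not condition on survival, and reveal the tree as the walk moves. Whenever the walk enters a new vertex, its next $s$ steps all go to new vertices along displacements $+1$ with conditional probability at least $c^s$. Here $c=\inf_ng'(0)/4>0$. Make this test at every $(s+1)$-st new vertex. The probability that $\e^L$ vertices are visited without a success is at most
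\[
\exp\big(-c^s(\e^L/(s+1)-2)\big)=o(\theta).
\]
So, also after conditioning on survival, $\max_{i\le a}|\varphi(X_i)|\ge s/2$ with probability tending to one. This proves (a).

\subsection{Steps with barely a variance}
Fix $n$, put $a=n\eps^{-3}$, and mark each edge independently with probability $\eps/(4n)$. We claim that, as $\eps\to0$, with probability tending to one,
\begin{equation}\label{e:marks}
\text{some vertex of $R_a$ has at least $n^2$ marks on its ancestral line.}
\end{equation}
By \eqref{e:distconv}, the marks on a subtree spanned by finitely many positions of the walk converge to a Poisson process of constant positive intensity per unit length. So it suffices to show that Poisson marks on
\[
\mathscr R=\bigcup_{t\in[0,1]\text{ rational}}[\varrho,\B_t)
\]
contain arbitrarily long ancestral chains.

We use two almost sure properties of the Brownian tree, which $\sT_\lambda$ inherits locally by absolute continuity. First, $\B$ has local times, so its occupation measure is absolutely continuous with respect to $\nu$ \cite{Cro08a}. Second, balls of radius $\rho$ have mass $o(\rho)$, uniformly over bounded sets of centres \cite{Cro08b}.

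For $z\in\mathscr R$, let $\mathscr R_z$ be the set of its strict descendants in $\mathscr R$. By continuity, $\B$ spends an interval of time in the closure of $\mathscr R_z$, so this closure has positive mass. If $\mathscr R_z$ had finite length, its closure could be covered by $O(1/\rho)$ balls of radius $\rho$, and would have mass zero. So $\mathscr R_z$ has infinite length. Almost surely it therefore contains a mark, for each of the countably many $z\in\mathscr R$ of rational height. Every mark has such a $z$ among its descendants, and the claim follows by induction.

Now choose integers $y_n$ recursively, with $y_{n+1}\ge n^2y_n^2$. Take them so large that $\eps_n=1/(ny_n^2)$ is less than $1-p_c$ and \eqref{e:marks} has probability at least $1-1/n$ for $\eps=\eps_n$. Let $D$ give mass $1/(4n^2y_n^2)$ to each of $\pm y_n$, for $n\ge1$, and the remaining mass to $0$. Its variance is at most $1$. The spatial scale of $\W_n$ is $\sqrt{n/\eps_n}=ny_n$. For $n>1/\delta$,
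\[
n\eps_n^{-2}\bar D(\delta ny_n)\le n^3y_n^4/y_{n+1}^2\le1/n,
\]
so \eqref{e:crit} holds.

Mark the edges with displacement $+y_n$, which have probability $\eps_n/(4n)$. Let $x$ be the first visited vertex satisfying \eqref{e:marks}. By Lemma~\ref{lem:unif}, $|x|=O_\PP(n^2y_n^2)$. Given the tree, the walk and the marks, the unmarked displacements on the ancestral line of $x$ are independent, with mean $O(1/(n^2y_n))$ and bounded variance. Their sum is $O_\PP(ny_n)$. Hence $\varphi(x)\ge n^2y_n-O_\PP(ny_n)$, and $\sup_{t\le1}\W_n(t)\to\infty$ in probability. This proves (b). \qed

\end{document}
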